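\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\hb}{\hbar}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title{Summable Quantization and Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compact K\"ahler manifolds on which the semiclassical series of
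quantization converges to the exact quantum kernels are determined.
They are the flag manifolds with their invariant metrics.
No algebraicity, curvature condition, or special choice of the measure
is assumed. For K\"ahler--Einstein metrics it suffices to know this
convergence for the Bergman kernel alone.
\end{abstract}

\section{Introduction}

This paper is concerned with the phase spaces on which the
semiclassical expansion can be summed, so that it gives the quantum
operators themselves and not only their asymptotics.

Karasev \cite{K} derived evolution equations for the kernel of a
quantum product over a symplectic manifold. He solved them
semiclassically and left open the problem of exact solutions.
For K\"ahler manifolds he singled out the model case of a kernel which
is one exponential with a constant amplitude. This happens on
homogeneous manifolds, while in general one has only a power series for
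the amplitude.

Exact formulas of this kind go back to Berezin \cite{B}.
Cahen, Gutt, and Rawnsley \cite{CGR} showed that on flag manifolds the
product of symbols is a rational function of the Planck constant; see
\cite{Sch,W} for the later work on convergence. The converse question
has been studied for constant amplitudes \cite{ALZ1,ALZ2} and for
finite series \cite{LMZ}, in special classes of metrics.

We prove the converse for the whole calculus:
{\it if the series for the Toeplitz kernels of polynomial observables
converge to these kernels, then the phase space is a flag manifold and
its metric is invariant}. The metric is only assumed to be smooth.
The measure is arbitrary, and a half-form correction is allowed.

The proof passes from analysis to geometry in four steps.
Convergence makes the phase of the kernel algebraic. It also forbids
additional critical points of the phase, and this identifies the
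complexified phase space with a twisted cotangent bundle. Then a
composition of two kernels produces so many differential operators that
the tangent bundle must be nef. At this point we apply the recent
solution of the Campana--Peternell conjecture by Jiang and Li
\cite{JL}. A valuation argument finally shows that the metric is
homogeneous.

The work \cite{JL} is a preprint, and it is used at one place only, in
Section~6. Up to complex dimension five, published results can replace
it. We also stress that the problem of \cite{ALZ2}, in which only the
constancy of the amplitude is assumed, is settled here just for
polarizations proportional to the first Chern class. The condition
missing in the general case is described in Section~7.

\section{Basic kernels and the summation problem}

Let us begin with the sphere. At $\hb=1/k$ its reproducing kernel is
$(k+1)(1+x\ol y)^k$. For the observable $f=(1+|x|^2)^{-1}$, the
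diagonal value of the Toeplitz kernel, divided by $k$, is
$$
\frac{(1+\hb)(f+\hb)}{1+2\hb}.
$$
So the exact answer is the sum of its own semiclassical series.
On a torus the corresponding series also converge, but they miss the
exponentially small contributions of the lattice. It is the first kind
of behavior that we are going to classify.

Let $X$ be a compact connected complex manifold of dimension $n\ge1$.
Let $(L,h)$ be a Hermitian holomorphic line bundle whose Chern form
$\omega$ is K\"ahler, and put $dm=\omega^n/n!$.
Let $M$ be another Hermitian holomorphic line bundle. The quantum space
is
$$
H_k=H^0(X,L^k\otimes M)\subset L^2(X,L^k\otimes M;dm).
$$
The bundle $M$ can be a bundle of half-forms. A change of its metric
amounts to replacing $dm$ by an arbitrary smooth positive measure.

Denote by $X'$ the conjugate complex manifold, and put
$$
\cL_{k,a}=(L^k\otimes M^a)\boxtimes\ol{(L^k\otimes M^a)}
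\qquad\text{over}\quad X\times X'.
$$
On the diagonal the metrics identify sections of $\cL_{k,a}$ with
functions. If $\Pi_k$ is the orthogonal projection onto $H_k$, then the
kernel $T_k(f)$ of the operator $\Pi_kf\Pi_k$ is a holomorphic section
of $\cL_{k,1}$. In particular, $B_k=T_k(1)$ is the Bergman kernel.
There is an asymptotic expansion \cite{MM}
\begin{equation}\label{exp}
t_k(f)\overset{\rm def}{=}k^{-n}T_k(f)\big|_{\text{diagonal}}
\sim\sum_{j\ge0}b_j(f)k^{-j},\qquad b_0(f)=f .
\end{equation}
Its coefficients are differential operators in $f$. In a local frame
$e$ of $L$, put $g_{i\ol l}=-\pa_i\ol\pa_l\log|e|_h^2$ and
$\Delta=g^{i\ol l}\pa_i\ol\pa_l$. The Gaussian behavior of $B_k$ near
the diagonal gives
\begin{equation}\label{gauss}
b_j(f)(x)=\frac1{j!}\Delta^jf(x)
\qquad\text{if $f$ vanishes to order $2j$ at $x$}.
\end{equation}

We call $f$ {\it summable\/} if there is a constant $C$ such that
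\begin{equation}\label{sum}
\sup_X|b_j(f)|\le C^{j+1},\qquad
t_k(f)=\sum_{j\ge0}b_j(f)k^{-j}\quad\text{for all large }k .
\end{equation}

Even on the sphere not all smooth functions are summable. The natural
class is the algebra $\cP$ of {\it polynomial observables}. It is
spanned by $1$ and by the pointwise inner products $h^k(\sigma,\tau)$,
where $\sigma,\tau\in H^0(X,L^k)$ and $k\ge1$. For a submanifold of
$\bC P^N$ with the induced metric, these are the polynomials in the
functions $z_i\ol z_l/|z|^2$.

\begin{theorem}\label{main}
The following conditions are equivalent.

{\rm(i)} For some $M$, every polynomial observable is summable.

{\rm(ii)} For some $M$, the function $1$ is summable, and $\cP$ is
closed under the Poisson bracket.

{\rm(iii)} The manifold $X$ is a flag manifold $G/P$, and $\omega$ is
invariant under a maximal compact subgroup of $G$.
\end{theorem}

The Poisson condition in (ii) is needed for any $*$-product to exist on
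$\cP$ at all. In two cases it holds automatically.

\begin{theorem}\label{einstein}
Let the function $1$ be summable. Suppose that either $\omega$ is
Einstein, or $M$ is the anticanonical bundle with the metric given by
$\omega^n$. Then condition {\rm(iii)} holds.
\end{theorem}

The implications leading to (iii) occupy Sections~3--6.
{\it Throughout these sections the function $1$ is assumed to be
summable.} The implication (iii)$\Rightarrow$(i) is checked in
Section~7.

\section{Algebraic phase and continuation of the amplitude}

We use the following Bernstein--Walsh inequality. There is a constant
$C$ such that every holomorphic section $S$ of $\cL_{k,a}$, with
$k\ge1$ and $0\le a\le4$, satisfies
\begin{equation}\label{BW}
\sup_{X\times X'}|S|\le C^k\sup_{\text{diagonal}}|S| .
\end{equation}
Indeed, the functions $k^{-1}\log|S|$ are quasi-plurisubharmonic with a
common curvature bound. The diagonal is totally real of maximal
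dimension, so it is not pluripolar, and its extremal function is
bounded \cite{GZ}.

\begin{lemma}\label{alg}
There is a holomorphic section $K$ of $L\boxtimes\ol L$ which is equal
to $1$ on the diagonal. Thus $K(x,x)=|e(x)|_h^{-2}$ in a local frame.
\end{lemma}

\begin{proof}
First we remove the amplitude by extrapolation. Put
$m=\lfloor k/8\rfloor$ and $i_l=\lceil k/4\rceil+l$, where
$0\le l\le2m$. Let $\beta(i)=\sum_{j\le m}b_j(1)i^{-j}$.
The expression $(i(k-i))^m\beta(i)\beta(k-i)$ is a polynomial in $i$ of
degree $2m$, with leading coefficient $(-1)^m$. Taking its divided
difference of order $2m$, we obtain
$$
\sum_lc_l\,\beta(i_l)\beta(k-i_l)=1,\qquad
c_l=\frac{(-1)^{m+l}(i_l(k-i_l))^m}{l!\,(2m-l)!} .
$$
Here $\sum|c_l|\le k^{2m}/(2m)!\le e^k$. For $i\ge k/4$ and large $k$,
condition \eqref{sum} gives $|t_i(1)-\beta(i)|\le2C(4C/k)^{m+1}$.
Hence the holomorphic section
$$
Q_k=\sum_lc_l\,(i_l(k-i_l))^{-n}B_{i_l}B_{k-i_l}
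$$
of $\cL_{k,2}$ equals $1+O(e^{-ck\log k})$ on the diagonal, with $c>0$.
By \eqref{BW}, after decreasing $c$, we have everywhere on $X\times X'$
\begin{equation}\label{Q}
|Q_k|\le C^k,\qquad
|Q_{k+1}Q_{k-1}-Q_k^2|\le\varepsilon_k=e^{-ck\log k}
\end{equation}
for large $k$.

Let $\Omega$ be the set where $\limsup|Q_k|^{1/k}>0$, and let
$u\in\Omega$. Choose $\delta>0$ so that the sequence
$|Q_k(u)|\delta^{-k}$ is unbounded. At its records we have
$|Q_k|\ge\delta^k$ and $|Q_k|\ge\delta|Q_{k-1}|$. Then \eqref{Q} gives
$|Q_{k-1}|\ge\frac12\delta^{2k}C^{-k-1}$. So there are $\eta>0$ and
arbitrarily large $k$ such that, at $u$,
$$
|Q_{k-1}|>\eta^k,\qquad |R_k|>2\eta,
\qquad\text{where}\quad R_k=Q_k/Q_{k-1}.
$$
Fix such a $k$ with $\sum_{j\ge k}\varepsilon_j\eta^{-2j-1}<\eta$.
The two inequalities persist in a neighborhood of $u$. The identity
$$
R_{j+1}-R_j=\frac{Q_{j+1}Q_{j-1}-Q_j^2}{Q_jQ_{j-1}}
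$$
now shows by induction that in this neighborhood, for all $j\ge k$,
$$
|R_j|>\eta,\qquad |Q_j|>\eta^{j+1},\qquad
|R_{j+1}-R_j|\le\varepsilon_j\eta^{-2j-1}.
$$

Therefore $\Omega$ is open, and $K=\lim R_j$ is a holomorphic section
of $L\boxtimes\ol L$ over $\Omega$. It equals $1$ on the diagonal, and
$|K|=\lim|Q_j|^{1/j}\le C$. On the complement of $\Omega$ the upper
limit of $k^{-1}\log|Q_k|$ is $-\infty$, while on the diagonal it is
zero. So the complement is a closed pluripolar set, and the bounded
section $K$ extends across it \cite{Kl}.
\end{proof}

By uniqueness of continuation from the diagonal,
$K(y,x)=\ol{K(x,y)}$. The set
$$
U=\{K\ne0\}\subset X\times X'
$$
is the complement of an ample divisor, and so it is an affine variety.
Its algebra $\cO(U)$ of regular functions is spanned by the ratios
$\sigma(x)\ol{\tau(y)}/K^k$. Hence restriction to the diagonal
identifies $\cO(U)$ with $\cP$. We call $U$ the
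{\it complexified phase space}.

\begin{lemma}\label{cont}
Let $f$ be summable. There are holomorphic sections $a_j(f)$ of
$M\boxtimes\ol M$ over $U$, equal to $b_j(f)$ on the diagonal, with the
following property. On each compact subset of $U$ one has
$|a_j(f)|\le C^{j+1}$ for some $C$, and
\begin{equation}\label{wkb}
T_k(f)=k^nK^k\sum_{j\ge0}a_j(f)k^{-j}\qquad\text{for all large }k .
\end{equation}
\end{lemma}

\begin{proof}
Let $I_N(\hb)$ be the polynomial of degree at most $N$ which takes the
values $k^{-n}K^{-k}T_k(f)$ at the points $\hb=1/k$, $N\le k\le2N$.
On the diagonal it interpolates the function $\sum b_j(f)\hb^j$, which
is bounded and holomorphic in a fixed disk. For small $\delta$, for
$|\hb|\le\delta$, and for large $N$, Hermite's remainder formula bounds
the error of interpolation by $C_1(C_1\delta)^N$. Here $C_1$ does not
depend on $\delta$.

The section $K^{2N+2}(I_{N+1}-I_N)$ is holomorphic on the whole of
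$X\times X'$. Let $U_0\Subset U$ be a connected neighborhood of the
diagonal. By \eqref{BW},
$$
|I_{N+1}-I_N|\le C_2(C_2\delta)^N\qquad\text{on }U_0,
$$
where $C_2$ depends on $U_0$ but not on $\delta$. If $C_2\delta<1/2$,
then $I_N$ converges uniformly on $U_0\times\{|\hb|\le\delta\}$.
At $\hb=1/k$, for large $k$, the limit agrees with
$k^{-n}K^{-k}T_k(f)$ on the diagonal, and hence on $U_0$.
The $a_j(f)$ are its Taylor coefficients in $\hb$.
\end{proof}

We write $a_j=a_j(1)$. Thus {\it summability forces the kernel to have
the WKB form exactly, over the whole complexified phase space}.

\section{Critical points of the phase}

In local frames put
$$
\xi=\pa_x\log K,\qquad \xi'=\pa_y\log K,\qquad g=\pa_x\pa_y\log K .
$$
Here $\pa_y$ is the holomorphic derivative on $X'$. The pair $(x,\xi)$
is a point of the twisted cotangent bundle $Z\to X$. This is the affine
bundle modeled on $T^*X$ whose sections are the connections on $L$.
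Together with its conjugate $Z'\to X'$, we obtain two morphisms
$$
\Xi:U\to Z,\qquad \Xi':U\to Z'.
$$
They are interchanged by the conjugation $(x,y)\mapsto(y,x)$. The
Jacobian of each of them is $\det g$.

\begin{lemma}\label{etale}
The algebra $\cP$ is closed under the Poisson bracket if and only if
$\det g$ has no zeros on $U$. This holds under condition {\rm(i)} of
Theorem~\ref{main} and under either hypothesis of
Theorem~\ref{einstein}.
\end{lemma}

\begin{proof}
The bracket is given by the rational bivector $g^{-1}$, and the
differentials of regular functions span the cotangent spaces of $U$.
This proves the first statement.

Assume (i). For $f\in\cO(U)$ put $q(f)=g^{i\ol l}\pa_if\,\ol\pa_lf$,
regarded as a rational function on $U$. Apply \eqref{gauss} to
$(f-f(x))^{2j}$ and continue the result from the diagonal:
$$
\frac{(2j)!}{j!}\,a_0\,q(f)^j
=\sum_{i=0}^{2j}\binom{2j}{i}(-f)^{2j-i}a_j(f^i).
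$$
The right-hand side is holomorphic on $U$ for every $j$, and
$a_0\not\equiv0$. So $q(f)$ has no poles. Polarizing the quadratic form
$q$, we see that $g^{-1}$ has no poles.

Let $\omega$ be Einstein. Then $\pa_x\pa_y\log\det g$ is a constant
multiple of $g$, and is regular on $U$. Suppose that $\det g$ vanishes
on an irreducible divisor with local equation $w=0$. The absence of a
double pole means that $\pa_xw\otimes\pa_yw=0$ on this divisor. So its
closure is pulled back from $X$ or from $X'$, and therefore it meets
the diagonal. But $\det g>0$ on the diagonal.

Finally, if $M$ is anticanonical, then $a_0=1/\det g$ in local frames,
and $a_0$ is holomorphic on $U$.
\end{proof}

From now on we assume that $\det g\ne0$, that is, $\Xi$ and $\Xi'$ are
\'etale. Consider the imaginary part of the phase, Calabi's diastasis
\cite{C}:
$$
D_y(x)=-\log|K(x,y)|^2,\qquad x\in A_y=\{x\mid K(x,y)\ne0\}.
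$$
The Cauchy--Schwarz inequality gives $|B_k|\le Ck^n$. Together with
\eqref{wkb}, this implies $D_y\ge0$. The function $D_y$ is proper on
the affine variety $A_y$, and $y$ is its nondegenerate minimum.
A point $x$ is critical for $D_y$ exactly when
\begin{equation}\label{crit}
\Xi(x,y)=\Xi(x,x).
\end{equation}

\begin{lemma}\label{morse}
For every $y$, the only critical point of $D_y$ is $y$.
\end{lemma}

\begin{proof}
Since $\Xi$ is \'etale, the solutions of \eqref{crit} form a
real-analytic totally real submanifold of $U$ of dimension $2n$. The
diagonal is one of its components. Let $\Sigma$ be the union of the
others. The kernel of the differential of the projection
$\Sigma\to X$, $(x,y)\mapsto y$, is the null space of the Hessian of
$D_y$ at $x$. Also, the zeros of $a_0$ have measure zero in $\Sigma$.
By Sard's theorem, for almost every $y$ the function $D=D_y$ is Morse,
and $a_0(\cdot,y)$ does not vanish at its critical points.
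We first treat such a $y$.

Fix a unit vector in $M_y$, so that the $a_j(\cdot,y)$ become sections
of $M$. Let $\phi$ be an algebraic section of $M$ over $A_y$ with
$\phi(y)=0$. For large $k$ the section $\phi K(\cdot,y)^k$ belongs to
$H_k$. By the reproducing property it is orthogonal to $B_k(\cdot,y)$.

Let $t_0$ be a critical value of $D$, and take $T>2t_0+2$. Since
$|B_k|\le Ck^n$, the domain $D>T$ contributes $O(k^ne^{-kT/2})$ to this
inner product. On the domain $D\le T$ we use \eqref{wkb}. Let $\mu_j$
be the image under $D$ of the measure $(\phi,a_j)\,dm$ restricted to
$D\le T$. Its total variation is at most $C^{j+1}$. Put
$$
\nu=\sum_{j\ge0}\pa_t^{-j}\mu_j ,
$$
where $\pa_t^{-1}$ is integration from $-\infty$. This is a measure on
$[0,\infty)$ of at most exponential growth, and
$$
\int e^{-kt}\,d\nu(t)=O(e^{-kT/2})\qquad\text{for integers }k\to\infty .
$$
The theorem on bounded moments \cite{Mi} states that an integrable
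function $\psi$ on $[0,b]$ vanishes if the integrals
$\int_0^be^{kt}\psi\,dt$ are bounded for $k=1,2,\dots$.
Apply it to the primitive of $\nu$, after the substitution
$t\mapsto T/2-t$. We find that $\nu=0$ for $t<T/2$.

Let $\chi$ be a cut-off function which equals $1$ near $t_0$ and whose
support contains no other critical values and lies in $t<T/2$. Then
$$
\sum_{j=0}^{n+1}\chi\,\pa_t^{\,n+1-j}\mu_j\quad
\text{is a bounded function}.
$$
We take the Fourier transform and apply the stationary phase formula in
dimension $2n$. At frequency $\tau\to+\infty$ the terms with $j\ge1$
are $O(1)$. The term with $j=0$ equals
$$
\tau e^{i\tau t_0}\sum_x\gamma_x\,(\phi,a_0)(x)+O(1),
\qquad\gamma_x\ne0,
$$
where $x$ runs over the critical points on the level $t_0$. So this sum
is zero. But $A_y$ is affine, and $\phi$ can take arbitrary values at
finitely many points other than $y$. Hence there are no critical points
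other than $y$.

Now suppose that $\Sigma$ is nonempty. Let $r$ be the maximal rank of
the projection $\Sigma\to X$. By the Sard--Federer theorem, the image
of the set of smaller rank has zero $r$-dimensional Hausdorff measure.
So there is a nonempty fiber, over a point $y$, along which the rank is
everywhere $r$. A component of this fiber is a critical manifold of
$D_y$ which is nondegenerate in the normal directions. It is compact,
because $D_y$ is proper.

Any small perturbation of $D_y$ has a critical point near such a
manifold: one solves the critical equations in the normal directions
and takes a maximum along the manifold. Thus $D_{y'}$ has an additional
critical point for all $y'$ near $y$. This contradicts the first part
of the proof.
\end{proof}

\begin{theorem}\label{iso}
The morphisms $\Xi:U\to Z$ and $\Xi':U\to Z'$ are isomorphisms.
In particular, $A_y\simeq\bC^n$, and $X$ is rational.
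\end{theorem}

\begin{proof}
The points $\Xi(x,x)$ are Zariski dense in $Z$. By Lemma~\ref{morse}
each of them has exactly one preimage. So the \'etale morphisms $\Xi$
and $\Xi'$ are birational, and hence they are open embeddings.

In particular, $\Xi'$ embeds the affine variety $A_y$ into the fiber
$Z'_y\simeq\bC^n$. The complement of its image is either empty or a
hypersurface. The complement of a hypersurface is not simply connected.
But $A_y$ is contractible, since it carries a proper nonnegative Morse
function with one critical point. So $\Xi'$ is onto, and by conjugation
so is $\Xi$.
\end{proof}

The bundle $Z$ is the canonical extension of $X$ studied in
\cite{GW,HP}, where its affineness is conjecturally related to the
nefness of $T_X$. Here we have more than affineness, namely, a second
fibration of $Z$ by affine spaces.

\section{Intrinsic differential operators}

Let $s$ be an indeterminate, playing the role of $1/\hb$, and let
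$\Bbbk$ be the algebraic closure of $\bC(s)$. Denote by $\cD^s$ the
sheaf of differential operators on $L^s$ over $X_\Bbbk$. It is glued
from the usual local sheaves by the rule
$\pa\mapsto\pa+s\,\pa\log\lambda$, where $\lambda$ are transition
functions of $L$.

We produce global sections of $\cD^s$ by composing the kernels $K^s$
and $K^{-s}$. Put $Y=X\times X$, $K_i=K(x_i,z)$, $F=K_1/K_2$, and
$$
V=\{(x_1,x_2,z)\in Y\times X'\mid K_1K_2\ne0\},\qquad \pi:V\to Y .
$$
The variety $V$ is affine, being the complement of an ample divisor.
Integration over $z$ is represented by the complex
$$
\cC^\bullet=\big(\pi_*\Omega^\bullet_{V/Y}\otimes\Bbbk,\ \
d_z+s\,d_z\log F\big).
$$
This is a complex of modules over $\cD^s\boxtimes\cD^{-s}$, in which
$\pa_{x_i}$ acts as $\pa_{x_i}+s\,\pa_{x_i}\log F$. The two twists
cancel on the diagonal $\iota:X\to Y$. The module $\iota_+\cO_X$ of
delta functions on the diagonal is therefore well defined.

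\begin{lemma}\label{delta}
One has $H^i(\cC^\bullet)=0$ for $i\ne n$, and
$H^n(\cC^\bullet)\simeq\iota_+\cO_X$.
\end{lemma}

We use three known facts. In all of them the sheaf
$\cD[s_1,s_2]$ or $\cD[s]$ is filtered by the total order, and the
parameters have order one.

(a) For nonzero functions $f_1,f_2$, the characteristic variety of
$\cD[s_1,s_2]f_1^{s_1}f_2^{s_2}$ is the closure $W$ of the set of points
$$
(u,\ s_1\,d\log f_1(u)+s_2\,d\log f_2(u),\ s_1,\ s_2),
\qquad f_1f_2(u)\ne0 .
$$
The set $W\cap\{s_1=s_2=0\}$ is conic Lagrangian \cite{KK,Ma}.

(b) The direct images of a coherent $\cD[s]$-module with a good
filtration under a projection with projective fiber are coherent. Their
characteristic varieties lie in the image of the set of characteristic
covectors that vanish along the fiber. The proof for $\cD$-modules
\cite{Ka} applies without change, since $s$ is central. This operation
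takes conic isotropic sets to isotropic sets.

(c) If all nonzero submodules of a coherent $\cD[s]$-module have
characteristic varieties of the same dimension, then its characteristic
variety is equidimensional (Gabber--Kashiwara; see
\cite[Appendix~IV]{Bj}).

\begin{proof}[Proof of Lemma~\ref{delta}]
The argument follows Kashiwara's method \cite{Ka}. We work locally on
$Y$, using the same frame of $L$ in both factors near the diagonal.
The module $\cO_V[s]F^s$, extended to $Y\times X'$, is the union of the
$\cD[s]$-modules $\cM_N$ locally generated by $(K_1K_2)^{-N}F^s$.
Each $\cM_N$ is locally a quotient of the module in (a), under the
substitution $s_1=s-N$, $s_2=-s-N$. So
$\Char\cM_N\subset W\cap\{s_1+s_2=0\}$.

Take a point of this set with $s\ne0$. It is a limit of points over $V$
along which both $\Xi(x_1,z)$ and $\Xi(x_2,z)$ converge in $Z$. Since
$\Xi$ is an isomorphism, the point itself lies over $V$, and its
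covector is $s\,d\log F$. If the $z$-component of the covector
vanishes, then $\Xi'(x_1,z)=\Xi'(x_2,z)$. Hence $x_1=x_2$, and the
covector is conormal to the diagonal.

Let $\cN$ be one of the direct images of $\cM_N$ on $Y$, divided by its
$\bC[s]$-torsion. By (a) and (b),
$$
\Char\cN\subset(T^*_XY\times\bC)\cup\Lambda,\qquad\dim\Lambda\le2n .
$$
Bernstein's inequality over the field $\bC(s)$ shows that every nonzero
submodule of $\cN$ has a characteristic variety of dimension at least
$2n+1$. By (c), we conclude that $\Char\cN\subset T^*_XY\times\bC$.

Kashiwara's equivalence \cite{HTT} now gives $\cN=\iota_+E$, where
$\Char E$ lies in the product of the zero section with $\bC$. So $E$ is
finite over $\cO_X[s]$. The cohomology of $\cC^\bullet$ is holonomic
over $\Bbbk$ and is the direct limit of the modules $\cN\otimes\Bbbk$.
Therefore
$$
H^i(\cC^\bullet)=\iota_+E^i,
$$
where the $E^i$ are vector bundles with flat connections on $X_\Bbbk$.

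To find their ranks, take the derived fiber at a point $(x,x)$. The
derived fiber of $\iota_+E^i$ is $E^i_x$, placed in degree $-n$. The
terms of $\cC^\bullet$ are flat over $Y$, and its fiber is the de Rham
complex of $Z_x\simeq\bC^n$, because $F=1$ there. This complex has
one-dimensional cohomology, in degree zero. So $E^i=0$ for $i\ne n$,
and $E^n$ has rank one. Since $X$ is rational, the flat bundle $E^n$ is
trivial.
\end{proof}

\begin{corollary}\label{gen}
The sheaf $\cD^s$ is generated by its global sections as a left
$\cO_X$-module.
\end{corollary}

\begin{proof}
After twisting by the canonical bundle in the variable $x_2$, the
module $\iota_+\cO_X$ becomes $\cD^s$, with its left and right
multiplications by functions. So the twisted complex $\cC^\bullet$ is a
resolution of $\cD^s$.

Let $X_0\subset X$ be open and affine. The part $V_0$ of $V$ where
$x_1\in X_0$ is affine. Hence the terms of the resolution have no
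higher cohomology over $X_0\times X$, and the twisted $n$-forms on
$V_0$ map onto $\cD^s(X_0)$. Since $V$ is affine, these forms are
generated over $\cO(X_0)$ by forms defined on all of $V$.
\end{proof}

\begin{theorem}\label{nef}
The tangent bundle of $X$ is nef.
\end{theorem}

\begin{proof}
Otherwise there are a smooth projective curve $C$, a morphism
$f:C\to X$, and a quotient line bundle $f^*T_X\to N$ of negative
degree.

Take a finite affine cover of $X$ with local frames of $L$ and $T_X$.
By Corollary~\ref{gen}, each vector field $\pa$ in these frames can be
written as a finite sum
\begin{equation}\label{rel}
\pa=\sum_iu_iP_i,
\end{equation}
where the $u_i$ are local functions and the $P_i$ are global operators.
All these data are defined over a finitely generated subring of $\Bbbk$
containing $\bZ[s]$. We can assume that $X$ and $C$ are smooth over it.
Since $s$ is transcendental, Chevalley's theorem provides a
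homomorphism of this ring to $\ol\bF_p$, for some prime $p$, which
takes $s$ to the class of an integer $k$.

We pass to this reduction. Then $\cD^s$ becomes the sheaf $\cD$ of
crystalline differential operators on $L^k$. The subsheaf
$\cO_X\cdot H^0(X,\cD)$ contains $1$. By \eqref{rel} it is stable under
left multiplication by vector fields. So it coincides with $\cD$.
If $\Fr:X\to X^{(1)}$ is the Frobenius morphism, it follows that
$\Fr_*\cD$ is a quotient of a direct sum of copies of $\Fr_*\cO_X$.

On the other hand, $\Fr_*\cD$ is locally free of finite rank over its
center, which is $\Sym T_{X^{(1)}}$ \cite{BMR}. Pull it back to
$C^{(1)}$, and tensor it over the center with the quotient algebra
$\bigoplus_{j<m}N^j$. (We keep the notation $N$ for the Frobenius
twist.) The result is a vector bundle filtered by the bundles
$G\otimes N^j$, $0\le j<m$, where $G$ is a fixed nonzero bundle. Its
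slope tends to $-\infty$ as $m\to\infty$.

But this bundle is a quotient of a sum of copies of one fixed bundle,
the pull-back of $\Fr_*\cO_X$. The slopes of such quotients are bounded
below, since a fixed twist makes all of them globally generated. This
is a contradiction.
\end{proof}

The closest earlier statement is the theorem of S.~Li \cite{Li} that a
smooth projective $\cD$-affine variety has a nef and big tangent
bundle. It concerns untwisted operators. On a flag manifold,
Lemma~\ref{delta} is the familiar invertibility of the long
intertwining operator.

\section{Symmetries of the phase}

Jiang and Li \cite{JL} proved that {\it a smooth complex projective
variety which is rationally connected, and on which the tangent bundle
is globally generated along every rational curve, is a rational
homogeneous space}. By Theorems \ref{iso} and~\ref{nef} this applies to
$X$. So $X=G/P$, where $G=\operatorname{Aut}^0X$ is
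semisimple.\footnote{A rational manifold with nef tangent bundle is
Fano \cite{DPS}. For $n\le5$ the conclusion is therefore covered by the
classification completed in \cite{Kan}.}

It remains to show that the metric is invariant. Let
$\mathcal F\subset\cO(U)$ be the space of functions that are affine on
the fibers of $U\simeq Z\to X$. Let $\mathcal F'$ be the corresponding
space for $U\simeq Z'\to X'$.

\begin{lemma}\label{filt}
One has $\mathcal F=\mathcal F'$.
\end{lemma}

\begin{proof}
Complete the fibers of $Z$ to projective spaces. Let $v$ be the order
of vanishing along the divisor at infinity $Z_\infty$, and let
$\lambda$ be a local equation of this divisor. Then $\mathcal F$
consists of the regular functions with $v\ge-1$.

In rational frames of the line bundles we have
$d\log K=\xi\,dx+\xi'dy$. The form $\alpha=\lambda\,\xi\,dx$ is regular
at the generic point of $Z_\infty$. Its restriction to $Z_\infty$ is
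the standard contact form on the space of cotangent directions of $X$.
The form $\lambda\,d\log K$ is also regular, and it restricts to zero.
Thus $\lambda\,\xi'dy$ is regular and restricts to $-\alpha$.

The restriction of $v$ to the subfield $\bC(X')$ is either trivial or a
multiple of a divisorial valuation \cite[Lemma~4.1]{BHJ}. Suppose that
the second case holds. Choose a transcendence basis $y_1,\dots,y_n$ of
$\bC(X')$ such that $v(y_1)>0$ and $y_2,\dots,y_n$ have algebraically
independent restrictions to $Z_\infty$. Write
$$
\lambda\,\xi'dy=w_1\,d\log y_1+w_2\,dy_2+\dots+w_n\,dy_n .
$$
The forms $d\log y_1,dy_2,\dots,dy_n$ are part of a basis of
logarithmic forms at the generic point of $Z_\infty$. So all the $w_i$
are regular there. The left-hand side has no residue, and so $w_1$ is
divisible by $\lambda$. Hence $\alpha=-\sum_{i\ge2}w_i\,dy_i$ on
$Z_\infty$. This gives $\alpha\wedge(d\alpha)^{n-1}=0$, which is
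impossible for a contact form.

So $v$ is trivial on $\bC(X')$. Then the differentials of local
coordinates on $X'$ are independent at the generic point of $Z_\infty$.
The regularity of $\lambda\,\xi'dy$ now means that $v(\xi'_i)\ge-1$ for
all $i$. Therefore $\mathcal F'\subset\mathcal F$. The opposite
inclusion follows by conjugation.
\end{proof}

Since $H^1(X,\cO_X)=0$, every holomorphic vector field $w$ on $X$ is
the linear part of some function $f=w^i\xi_i+c(x)$ in $\mathcal F$.
On the diagonal we have $\ol\pa_lf=w^ig_{i\ol l}$. If $f$ is real on
the diagonal, this says that its Hamiltonian flow is holomorphic, and
so consists of isometries.

Complex conjugation of functions on the diagonal takes $\mathcal F$ to
$\mathcal F'$. By Lemma~\ref{filt}, the space $\mathcal F$ is spanned
by real functions. So, as in Matsushima's theorem \cite{Mat}, {\it the
holomorphic Killing fields span the Lie algebra of $G$ over $\bC$}.
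The group of isometries in $G$ is therefore a maximal compact subgroup.

Together with Lemma~\ref{etale}, this proves Theorem~\ref{einstein} and
the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) of
Theorem~\ref{main}.

\section{Flag manifolds and constant amplitudes}

Let us check that (iii) implies (i), with $M$ trivial. This is
essentially the rationality theorem of \cite{CGR}. Each $H_k$ is
irreducible, of highest weight $k\varpi$, and $B_k=d_kK^k$, where $d_k$
is a polynomial in $k$.

Let $o\in X$ be the point for which $K(\cdot,o)$ is a highest weight
vector, and let $e_k\in H_k$ be a unit highest weight vector. Let $\Pi$
be the orthogonal projection of $H_m\otimes H_k$ onto the component
$H_{m+k}$. By Schur's lemma, for $f=h^m(\sigma,\tau)$ we have
$$
t_k(f)(o)=\frac{d_md_k^2}{k^nd_{m+k}}\,
\big\langle\Pi(\sigma\otimes e_k),\tau\otimes e_k\big\rangle .
$$
Let $c_\mu$ be the Casimir eigenvalue attached to the weight
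$k\varpi+\mu$. Then $\Pi$ is the product of the operators
$(\mathrm{Cas}-c_\mu)/(c_{m\varpi}-c_\mu)$ over the weights
$\mu\ne m\varpi$ of $H_m$. The denominators are linear in $k$, with
positive slopes $2(\varpi,m\varpi-\mu)$. The matrix elements of the
powers of $\mathrm{Cas}$ between $\sigma\otimes e_k$ and
$\tau\otimes e_k$ are polynomials in $k$.

So $t_k(f)(o)$ is rational in $k$ for large $k$, and it is bounded at
infinity. The function $f$ lies in a finite-dimensional invariant
space. Hence \eqref{sum} holds uniformly on $X$. The proof of
Theorem~\ref{main} is complete.
\medskip

A quantization with trivial $M$ is called {\it regular\/} if $t_k(1)$
is constant on $X$ for all large $k$ \cite{CGR}. This is the case of a
constant amplitude mentioned in the Introduction. By the Riemann--Roch
theorem, $t_k(1)$ is then a polynomial in $1/k$, and so $1$ is
summable. The coefficient $b_1(1)$ is a multiple of the scalar
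curvature, which is therefore constant. If $c_1(X)$ is proportional to
$[\omega]$, it follows that the metric is Einstein.

\begin{corollary}
Let a compact K\"ahler manifold have a regular quantization. It is
homogeneous if and only if its polynomial observables are closed under
the Poisson bracket. This is so whenever $c_1(X)$ is proportional to
$[\omega]$, and in particular whenever $b_2(X)=1$.
\end{corollary}

We have not proved that regularity alone implies the Poisson condition.
Any such proof has to use compactness, because the Simanca metric is
regular and not homogeneous \cite{CL}.

It also has to use the Liouville measure. Let $X$ be the blow-up of
$\bC P^2$ at the origin of a chart $\bC^2$. Put
$t=x_1\ol y_1+x_2\ol y_2$ and $K=t(1+t)$, and take the measure
$|x|^{-2}(1+|x|^2)^{-2}d^4x$, which is smooth and positive on $X$.
The space $H_k$ is spanned by the homogeneous polynomials of degrees
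from $k$ to $2k$. Evaluating their norms by the beta integral, we find
$$
B_k=\frac{k+1}{\pi^2}\sum_{i=0}^k(k+i+1)\binom ki\,t^{k+i}
=\frac{k+1}{\pi^2}\Big(k+1+\frac{kt}{1+t}\Big)K^k .
$$
Here the series for the amplitude terminates, although $X$ is not
homogeneous. So the Poisson condition cannot be removed from item (ii)
of Theorem~\ref{main}. The reproducing kernel can be exact on a wider
class of manifolds, but the full calculus of observables is exact only
on flag manifolds.

\end{document}
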